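\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\gaS}{\operatorname{ga-S}}
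\renewcommand{\phi}{\varphi}

\begin{document}

\title[Sharp bounds for Galois-stability]{Sharp Bounds for Galois-stability
in Tame Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hanf number bounds in the stability theory of tame abstract
elementary classes cannot be improved. Write $H(\kappa)=\beth_{(2^\kappa)^+}$.
For a stable $\kappa$-tame class with L\"owenheim--Skolem number $\kappa$ and
a monster model, the first stability cardinal and the analogue of $\kappa(T)$
are known to lie below $H(\kappa)$. The first-order bounds are $2^\kappa$ and
$\kappa^+$. Assume $V=L$, let $\kappa$ be uncountable, and let $\theta$ be any
limit cardinal with $2^\kappa<\theta<H(\kappa)$. We prove:

\begin{theorem}\label{main stability}
There is a $\kappa$-tame class $\K$ with $\LS(\K)=\kappa$, amalgamation, joint
embedding and no maximal models, which is Galois-stable in $\lambda$ if and
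only if $\lambda^\theta=\lambda$. For every such $\lambda$ we have
$\kappa_\lambda(\K)>\theta$.
\end{theorem}

\begin{theorem}\label{main hanf}
There is a class $\K$ with $\LS(\K)=\kappa$, amalgamation and joint embedding
whose largest model has cardinality $\theta$. Thus amalgamation does not lower
the Hanf number.
\end{theorem}

The classes are universal and homogeneous, so Shelah's 1970 bounds for finite
diagrams are sharp as well. From $V=L$ we use only square sequences and
cardinal arithmetic. The case $\kappa=\aleph_0$ holds in a Cohen extension
of $L$.
\end{abstract}

\maketitle

\section*{Introduction}

The stability spectrum of a stable first-order theory $T$ is governed by two
cardinals: the first stability cardinal, which is at most $2^{|T|}$, and
$\kappa(T)$, which is at most $|T|^+$ (see \cite{Shc}). In the extensions of
this theory to non-elementary classes, a Hanf number takes the place of both
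bounds. Shelah bounded the two invariants of a stable finite diagram by
$H(|T|)$ in \cite{Sh3}; see also \cite{GrLe}. Grossberg and VanDieren
\cite{GrVa} isolated tame abstract elementary classes (AECs) and showed that
their version $\kappa_\lambda(\K)$ of $\kappa(T)$ is below $H(\LS(\K))$ for
large stability cardinals $\lambda$. Vasey \cite{Va1} obtained the same bound
for the first stability cardinal. In \cite{Va3} he described the eventual
stability spectrum under the singular cardinal hypothesis, and proposed the
problem of saying more about the cardinals that govern it.

The Hanf number always enters in the same way. Instability produces long
orders, and Morley's method \cite{Mo} turns orders of all lengths below
$H(\kappa)$ into orders of every length. For arbitrary AECs this step cannot
be improved. Morley's examples show this for the existence of models, and
Leung \cite{Le} showed it for the order property and the first stability
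cardinal. But those examples do not provide the amalgamation property, which
all the theorems above assume.

Amalgamation is a severe constraint here. A class with amalgamation, joint
embedding and a bound on the size of its models has a largest model, and every
embedding of a submodel into it extends to an automorphism. So a large example
must have few orbits and a great deal of symmetry, and yet contain no
indiscernibles that can be stretched. Ultrametric spaces with named distances
give a first stability cardinal of $2^{2^\kappa}$, and we know of no earlier
example with amalgamation that goes further. It was therefore conceivable that
the whole theory of tame classes works with bounds close to the first-order
ones.

Theorems \ref{main stability} and \ref{main hanf} show that it does not: under
$V=L$ the classical bounds are exact. The same is true of the threshold in
Shelah's categoricity conjecture for tame classes with amalgamation
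(Corollary \ref{sharp}). Note that Theorem \ref{main hanf} is about the
existence of models in classes that have amalgamation. It is not about the
Hanf number \emph{for} amalgamation studied in \cite{KoLH}.

Everything follows from one combinatorial statement, Theorem \ref{step}. From
a fully homogeneous linear order with few orbits and an increasing sequence of
length $\theta$, we build another one, with the same bound on the number of
orbits and an increasing sequence of length $\theta^+$. The old order supplies
the exponents for a line $U$ of Cantor normal forms. The new order consists of
the charts of a branching manifold modelled on $U$, with piecewise affine
transition maps. Each transition is described by $\aleph_1$ old parameters,
which keeps the number of orbits down. A square sequence provides a branch of
length $\theta^+$.

Several ingredients are borrowed. The transitions imitate the piecewise linear
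maps of Thompson's groups \cite{CFP}. Fitting every ordinal below $\theta^+$
into a single self-similar order goes back to Milner and Rado \cite{MiRa}, and
doing so coherently along a square sequence is familiar from Todorcevic's
walks \cite{To}. Knight's sentence characterizing $\aleph_1$ \cite{Kn} is an
early example of a long order with few types, without amalgamation.

Our results are not theorems of ZFC. They show that no smaller bounds can be
proved in ZFC, and they leave open whether smaller bounds are consistent. The
exact set-theoretic hypotheses are stated in Theorem \ref{general}.

\bigskip
\section{Background}\label{s:background}

We refer to \cite{Ba} for AECs, Galois types and limit models. A class
\emph{has a monster model} if it has amalgamation, joint embedding and no
maximal models. It is \emph{Galois-stable in $\lambda\geq\LS(\K)$} if
$|\gaS(M)|\leq\lambda$ for all $M\in\K_\lambda$. It is \emph{$\kappa$-tame} if
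distinct types over a model have distinct restrictions to some submodel of
cardinality at most $\kappa$.

\begin{definition}[\cite{GrVa}]
Let $M\prec_{\K}N$ be in $\K_\lambda$. A type $p\in\gaS(N)$
\emph{$\lambda$-splits over $M$} if there are models $N_1,N_2$ between $M$ and
$N$ and an isomorphism $h:N_1\to N_2$ over $M$ with
$h(p\restriction N_1)\neq p\restriction N_2$.

We let $\kappa_\lambda(\K)$ be the least regular $\nu\leq\lambda$ with the
following property, or $\infty$ if there is none. Whenever
$\langle M_i\mid i\leq\nu\rangle$ is increasing and continuous in $\K_\lambda$
and each $M_{i+1}$ is a limit model over $M_i$, every $p\in\gaS(M_\nu)$ fails
to $\lambda$-split over some $M_i$ with $i<\nu$.
\end{definition}

These are the upper bounds that we will match.

\begin{fact}\label{upper}
Let $\K$ be an AEC with $\LS(\K)=\kappa$.
\begin{enumerate}
\item If $\K$ has a model of cardinality at least $H(\kappa)$, then it has
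arbitrarily large models (\cite{Sh88}; see \cite[Chapter 4]{Ba}).
\item If $\K$ is $\kappa$-tame, has a monster model and is Galois-stable in
some cardinal, then it is Galois-stable in some cardinal below $H(\kappa)$
\cite[Theorem 4.13]{Va1}.
\item If $\K$ is $\kappa$-tame, has a monster model and is Galois-stable in
$\lambda\geq H(\kappa)$, then $\kappa_\lambda(\K)<H(\kappa)$
\cite[Theorem 4.13]{GrVa}.
\end{enumerate}
\end{fact}

A \emph{universal class} is a class of structures closed under isomorphisms,
substructures and unions of chains. Ordered by $\subseteq$, it is an AEC whose
L\"owenheim--Skolem number is the size of its language plus $\aleph_0$. If it
has amalgamation, then $a$ and $b$ have the same Galois type over $M$ exactly
when $\id_M\cup\{(a,b)\}$ extends to an isomorphism between the generated
substructures. This condition has finite character, so such a class is
$\LS(\K)$-tame.

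For a set of ordinals $C$, let $\acc(C)$ be the set of $\beta\in C$ with
$\beta=\sup(C\cap\beta)>0$.

\begin{definition}
The principle $\square_\theta$ asserts that there are clubs
$C_\alpha\subseteq\alpha$, for limit $\alpha<\theta^+$, such that
$\otp(C_\alpha)\leq\theta$ and $C_\beta=C_\alpha\cap\beta$ whenever
$\beta\in\acc(C_\alpha)$.
\end{definition}

Jensen \cite{Je} proved that in $L$ it holds for every infinite cardinal
$\theta$.

\bigskip
\section{Homogeneous Orders}\label{s:orders}

In this section we state the combinatorial theorem behind our examples.

\begin{assumption}
Until the end of Section \ref{s:long}, $\mu$ is an infinite cardinal with
$\mu^{\aleph_1}=\mu$.
\end{assumption}

\begin{definition}\label{mu-order}
A \emph{$\mu$-order} is a pair $(P,G)$, where $P$ is an infinite linearly
ordered set and $G$ is a group of automorphisms of $P$, such that:
\begin{enumerate}
\item for each $n<\omega$, $G$ has at most $\mu$ orbits on $P^n$;
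\item if $f$ is a partial map from $P$ to $P$, of any cardinality, and every
finite restriction of $f$ extends to a member of $G$, then $f$ extends to a
member of $G$.
\end{enumerate}
We say that $(P,G)$ \emph{reaches $\theta$} if $P$ contains a strictly
increasing sequence of length $\theta$.
\end{definition}

\begin{remark}\label{long tuples}
By (2), the orbit of a tuple is determined by the orbits of its finite
subtuples. So if $|I|\leq\aleph_1$, then $G$ has at most $\mu^{\aleph_1}=\mu$
orbits on $P^I$.
\end{remark}

\begin{theorem}[Stepping up]\label{step}
Let $\theta$ be an infinite cardinal and assume $\square_\theta$. If $(P,G)$
is a $\mu$-order that reaches $\theta$, then there is a $\mu$-order $(Z,G')$
that reaches $\theta^+$ and satisfies $|Z|\leq 2^{|P|^{\aleph_1}}$.
\end{theorem}

The proof occupies Sections \ref{s:transitions}--\ref{s:long}. We first draw
the consequence that we need.

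\begin{corollary}\label{iterate}
Let $\alpha<\mu^+$, and assume $\square_\nu$ for $\mu\leq\nu<\mu^{+\alpha}$.
Then some $\mu$-order $(P,G)$ reaches $\mu^{+\alpha}$. If moreover $\alpha$ is
a limit ordinal and $2^\nu=\nu^+$ for $\mu\leq\nu<\mu^{+\alpha}$, we may take
$|P|=\mu^{+\alpha}$.
\end{corollary}

\begin{proof}
We define $(P_\beta,G_\beta)$ reaching $\mu^{+\beta}$ by induction on
$\beta\leq\alpha$. Let $P_0$ be the ordinal $\mu$, with the trivial group. At
successors apply Theorem \ref{step}. At a limit $\beta$, let $P_\beta$ be the
ordered sum of the $P_\gamma$ for $\gamma<\beta$, and let
$G_\beta=\prod_{\gamma<\beta}G_\gamma$. Condition (1) holds because
$|\beta|\leq\mu$, and condition (2) is checked in each summand separately.

Under the extra hypothesis, induction gives $|P_\beta|\leq\mu^{+\beta+1}$ for
$\beta<\alpha$. Hence $|P_\alpha|=\mu^{+\alpha}$.
\end{proof}

\bigskip
\section{Cuts and Transitions}\label{s:transitions}

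Fix a $\mu$-order $(P,G)$. In this section we define the line $U$ and its
piecewise affine maps.

Order $Q=\Z\times P$ lexicographically, with the integer coordinate first. Put
$\sigma(n,p)=(n+1,p)$, and let $g\in G$ act by $g(n,p)=(n,gp)$.

\begin{definition}
Let $U$ be the set of functions $x:Q\to\omega_1$ whose support is countable
and contains no infinite increasing sequence. The \emph{degree} $\deg x$ is
the greatest element of the support, and $\deg 0=-\infty$. We write $x<y$ if
$x(q)<y(q)$ at the greatest $q$ where $x$ and $y$ differ. We put $x+0=x$, and
for $y\neq0$,
\[
(x+y)(q)=\begin{cases}
x(q)&\text{if }q>\deg y,\\
x(q)+y(q)&\text{if }q=\deg y,\\
y(q)&\text{if }q<\deg y,
\end{cases}
\]
using ordinal addition. The characteristic function of $\{q\}$ is denoted by
$\one_q$.
\end{definition}

So the members of $U$ are Cantor normal forms in base $\omega_1$ with
exponents in $Q$.

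\begin{lemma}\label{arithmetic}
\begin{enumerate}
\item Addition is associative, and $d\mapsto x+d$ is an order isomorphism of
$U$ onto $[x,\infty)$. For $x\leq y$ we write $y-x$ for the unique $d$ with
$x+d=y$.
\item $\deg(x+y)=\max\{\deg x,\deg y\}$, and $x+y=y$ when $\deg x<\deg y$.
\item The map $\sigma$ and the members of $G$ induce automorphisms of
$(U,<,+)$, and $\sigma$ commutes with $G$. If $d\neq0$ and $k\neq0$, then
$\sigma^kd\neq d$.
\item No element of $U$ has an immediate successor, and $U$ has cofinality
$\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (3) are immediate. To see that $(x+y)+z=x+(y+z)$, consider
separately the cases where $\deg y$ is less than, equal to or greater than
$\deg z$. The map $d\mapsto x+d$ is strictly increasing because ordinal
addition is so in its second argument. If $x<y$ and $q$ is the greatest point
of difference, then $y=x+d$, where $d$ vanishes above $q$, agrees with $y$
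below $q$, and satisfies $x(q)+d(q)=y(q)$. For (4), note that
$x<x+\sigma^{-1}d<x+d$ when $d\neq0$, and that the elements $\one_{(n,p)}$,
for fixed $p$ and $n<\omega$, are cofinal.
\end{proof}

\begin{definition}
A map $\phi$ from a convex set $J\subseteq U$ into $U$ is \emph{affine of
slope $k\in\Z$} if $\phi(x+d)=\phi(x)+\sigma^kd$ whenever $x$ and $x+d$ are in
$J$.
\end{definition}

An affine map is an order isomorphism onto a convex set. Its slope is unique
if $J$ has at least two points. Inverses and compositions of affine maps are
affine, and slopes add. For all $a,b\in U$ and $k\in\Z$, the map
$a+d\mapsto b+\sigma^kd$ is affine from $[a,\infty)$ onto $[b,\infty)$.

\begin{definition}
A \emph{cut} is an initial segment of $U$ with no greatest element; we allow
$\emptyset$ and $U$. A cut is \emph{principal} if it has the form $[0,x)$. A
\emph{gap} is a cut of cofinality $\omega$ that is neither principal nor $U$.
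For an initial segment $c$ of $Q$, let $U_c$ consist of $0$ and the $y$ with
$\deg y\in c$, and put
\[
D(x,c)=[0,x)\cup(x+U_c).
\]
\end{definition}

\begin{lemma}\label{gap form}
Every gap has the form $D(x,c)$, where $\emptyset\neq c\neq Q$ and
$Q\setminus c$ has no least element.
\end{lemma}

\begin{proof}
Let $\langle x_n\mid n<\omega\rangle$ be strictly increasing and cofinal in
the gap $D$, and let $q_n=\deg(x_{n+1}-x_n)$.

Suppose first that for each $n$ the maximum $r_n=\max\{q_m\mid m\geq n\}$
exists. The $r_n$ are weakly decreasing, and all $x_m$ with $m\geq n$ agree
above $r_n$. Define $x$ to agree with $x_n$ above $r_n$ for every $n$. If the
$r_n$ are eventually equal to some $r$, let $x(r)$ be the eventual supremum of
the values $x_m(r)$, a countable ordinal. Let $x$ vanish everywhere else. Then
$x\in U$ and $x$ is the least upper bound of the $x_n$. So $D$ is principal, a
contradiction.

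Hence for some $n$ the set $\{q_m\mid m\geq n\}$ has no greatest element. Let
$c$ be the initial segment of $Q$ that it generates. The elements $x_m-x_n$
for $m>n$ are cofinal in $U_c$, so $D=D(x_n,c)$. We have $c\neq Q$ since
$D\neq U$. If $q$ were the least element of $Q\setminus c$, then $D$ would be
$[0,x_n+\one_q)$.
\end{proof}

Whenever we write a gap as $D(x,c)$, we take $c$ as in Lemma \ref{gap form}. A
\emph{crossing} from a cut $D$ to a cut $D'$ is an affine bijection from
$E\setminus D$ onto $E'\setminus D'$, for some cuts $E\supsetneq D$ and
$E'\supsetneq D'$.

\begin{lemma}\label{rigid}
Let $\phi$ be a crossing of slope $k$ from a gap $D(x,c)$ to a gap $D(x',c')$.
Then $c'=\sigma^kc$, and $\phi(x+y)=x'+\sigma^ky$ whenever $x+y\in\dom\phi$.
\end{lemma}

\begin{proof}
After composing with translations we may assume that $x=x'=0$, so that the
gaps are $U_c$ and $U_{c'}$. Let $y\in\dom\phi$. Neither $Q\setminus c$ nor
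$Q\setminus c'$ has a least element. So every sufficiently small
$y_0\in\dom\phi$ satisfies $\deg y_0<\deg y$ and $\deg\phi(y_0)<\deg\phi(y)$.
For such a $y_0$ we have $y_0+y=y$ and $\phi(y_0)+\phi(y)=\phi(y)$. Therefore
\[
\phi(y)=\phi(y)-\phi(y_0)=\sigma^k(y-y_0)=\sigma^ky.
\]
It follows that $\sigma^kU_c=U_{c'}$, and so $\sigma^kc=c'$.
\end{proof}

Taking $\phi=\id$ shows that a gap determines $c$. Exactly one of the shifts
$\sigma^kc$ meets $\{0\}\times P$ and misses $\{1\}\times P$.

\begin{definition}
The \emph{label} $\lab(D)$ of a gap $D=D(x,c)$ is the nonempty initial segment
$\{p\in P\mid(0,p)\in\sigma^kc\}$ of $P$, for this $k$. Every principal cut
has the label $\mathsf{pt}$, and $U$ has the label $\mathsf{end}$. Labels are
linearly ordered: first $\mathsf{end}$, then $\mathsf{pt}$, then the initial
segments of $P$ by inclusion.
\end{definition}

The group $G$ acts on labels and preserves their order.

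\begin{corollary}\label{crossings}
Let each of $D,D'$ be principal or a gap.
\begin{enumerate}
\item There is a crossing from $D$ to $D'$ if and only if $\lab(D)=\lab(D')$.
\item Two crossings from $D$ to $D'$ of the same slope agree wherever both are
defined.
\item If $D$ is a gap, then all crossings from $D$ to $D'$ have the same
slope.
\end{enumerate}
\end{corollary}

\begin{proof}
The complement of a principal cut has a least element, and that of a gap does
not. So there is no crossing between cuts of different kinds. The crossings
from $[0,x)$ to $[0,x')$ are restrictions of the maps
$x+d\mapsto x'+\sigma^kd$. For gaps, apply Lemma \ref{rigid}, noting that its
formula does define a crossing when $c'=\sigma^kc$.
\end{proof}

We can now define the maps that we will use.

\begin{definition}\label{transition}
A \emph{subdivision} of a nonempty cut $D$ is a set $S$ of cuts properly
contained in $D$ such that:
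\begin{enumerate}
\item[(a)] $\emptyset\in S$, the set $S$ is well-ordered by inclusion, and
each member has only countably many predecessors;
\item[(b)] the union of any subset of $S$ belongs to $S\cup\{D\}$;
\item[(c)] each member of $S$ is principal or is the union of its
predecessors.
\end{enumerate}
The \emph{cells} of $S$ are the sets $E^+\setminus E$, where $E\in S$ and
$E^+$ is the next member of $S\cup\{D\}$.

A \emph{transition} is an order isomorphism $\tau$ between nonempty cuts that
is affine on each cell of some subdivision of its domain. For $x\in\dom\tau$,
we let $k_\tau(x)$ be the slope of $\tau$ on the cell containing $x$.
\end{definition}

The cells partition $D$. Each member of $S$ is principal or a gap, and $S$ has
order type at most $\omega_1$. A cell has no greatest element, so $k_\tau(x)$
does not depend on the subdivision. By (b), for every cut $E\subsetneq D$ some
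cell contains a nonempty initial segment of $D\setminus E$. We write
$k_\tau(E+)$ for the slope on that cell.

The union of two subdivisions of $D$ is a subdivision, and an order
isomorphism between cuts carries subdivisions to subdivisions. It follows that
transitions are closed under inverses, under restriction to nonempty cuts, and
under composition of partial maps. Moreover
\begin{equation}\label{chain rule}
k_{\tau'\tau}(x)=k_\tau(x)+k_{\tau'}(\tau x).
\end{equation}
If $\tau$ is a transition and $g\in G$, then so is $\tau^g=g\tau g^{-1}$, and
$k_{\tau^g}(gx)=k_\tau(x)$.

\begin{lemma}\label{slopes}
\begin{enumerate}
\item If $E$ is a cut contained in the domains of the transitions $\tau$ and
$\tau'$, and $k_\tau=k_{\tau'}$ on $E$, then $\tau=\tau'$ on $E$.
\item If $k_\tau$ is constant on a convex set $J$ with no greatest element,
then $\tau$ is affine on $J$.
\end{enumerate}
\end{lemma}

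\begin{proof}
(1) Take a subdivision of $E$ that works for both maps, and argue by induction
on its cells. If the maps agree on a member $E_0$, then on the cell beginning
at $E_0$ they are crossings from $E_0$ to $\tau[E_0]$ of the same slope. They
agree there by Corollary \ref{crossings}(2).

(2) Let $k$ be the constant value and let $a\in J$. Define a transition
$\tau'$ to agree with $\tau$ on $[0,a)$ and to send $a+d$ to
$\tau(a)+\sigma^kd$. By (1), the two agree on $J\cap[a,\infty)$.
\end{proof}

The next lemma says that the breakpoints of a transition are canonical. For a
transition $\tau$ with domain $D$, let $S_\tau$ consist of $\emptyset$ and the
nonempty cuts $E\subsetneq D$ such that $k_\tau$ is constant on no interval
$[x,y]$ with $x\in E$ and $y\in D\setminus E$.

\begin{lemma}\label{canonical}
The set $S_\tau$ is a subdivision of $D$, and $\tau$ is affine on its cells.
The union of a nonempty chain of transitions is a transition.
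\end{lemma}

\begin{proof}
Let $S$ be a subdivision witnessing that $\tau$ is a transition. A cut
$E\subsetneq D$ outside $S$ falls strictly inside a cell of $S$. So
$S_\tau\subseteq S$, which gives (a). If $E\subsetneq D$ is the union of a
nonempty subset of $S_\tau$ with no greatest member, then each interval
straddling $E$ also straddles a member of that subset. This gives (b).

A cell $J$ of $S_\tau$ is a union of cells of $S$. If their slopes were not
all equal, the first one whose slope differs from the earlier ones would begin
at a member of $S_\tau$ lying strictly inside $J$. So $k_\tau$ is constant on
$J$, and $\tau$ is affine on $J$ by Lemma \ref{slopes}(2).

For (c), let $E\in S_\tau$ be non-principal. Since $E\in S$, it is a gap, and
so is $\tau[E]$. If $E$ is not the union of its predecessors in $S_\tau$, then
$\tau$ is affine, say of slope $k$, on $E\cap[a,\infty)$ for some $a\in E$.
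The affine extension of this map to $[a,\infty)$ gives a crossing from $E$ to
$\tau[E]$ of slope $k$. The map $\tau$ gives one of slope $k_\tau(E+)$. By
Corollary \ref{crossings}(3) the two slopes are equal, contradicting
$E\in S_\tau$.

Finally, if $\tau\subseteq\tau'$ then
$S_\tau=\{E\in S_{\tau'}\mid E\subsetneq\dom\tau\}$. So for a chain
$\langle\tau_i\rangle$, the set $\bigcup_iS_{\tau_i}$ is a subdivision
witnessing that $\bigcup_i\tau_i$ is a transition.
\end{proof}

A transition is \emph{maximal} if no transition properly extends it. Maximal
transitions are closed under inverses and under conjugation by $G$.

\begin{lemma}\label{kinds}
Let $\tau:D\to D'$ be a maximal transition. If $S_\tau$ has a greatest member,
then $D=D'=U$. In any case $\tau$ is of exactly one of the following kinds:
\begin{enumerate}
\item[(0)] $D=D'=U$;
\item[(1)] $D$ and $D'$ have cofinality $\omega$, and $\lab(D)\neq\lab(D')$;
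\item[(2)] $D$ and $D'$ have cofinality $\omega_1$, and $k_\tau$ is not
eventually constant on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S_\tau$ has a greatest member, then the affine map on the last cell
extends to a final segment of $U$. So $\tau$ extends to a transition from $U$
onto $U$, and is of kind (0) by maximality.

Otherwise $D=\bigcup S_\tau$. If $S_\tau$ has order type $\omega_1$, then
$\tau$ is of kind (2). If $S_\tau$ is countable, then $D$ and $D'$ have
cofinality $\omega$. Suppose that they have the same label and are not $U$. By
Corollary \ref{crossings}(1) there is a crossing $\phi$ from $D$ to $D'$. Then
$\tau\cup\phi$ is a transition, with subdivision $S_\tau\cup\{D\}$. This
contradicts maximality.
\end{proof}

Although a transition may cross gaps, it is described by actual elements
of $P$.

\begin{lemma}\label{parameters}
To each maximal transition $\tau$ we can assign a \emph{shape} and a tuple
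$\bar p(\tau)$ from $P$ so that:
\begin{enumerate}
\item there are at most $2^{\aleph_1}$ shapes, and $\bar p(\tau)$ is indexed
by a set of size at most $\aleph_1$ that depends only on the shape;
\item $\tau$ is determined by its shape and $\bar p(\tau)$;
\item for $g\in G$, the transition $\tau^g$ has the same shape as $\tau$, and
$\bar p(\tau^g)=g\bar p(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $S_\tau$ increasingly as $\langle E_i\mid i<\xi\rangle$, where
$\xi\leq\omega_1$. For successor $i$ the cut $E_i$ is principal, say
$E_i=[0,a_i)$. List the support of $a_i$ in decreasing order as
$\langle(n_{ij},p_{ij})\mid j<\zeta_i\rangle$. The shape of $\tau$ records
$\xi$, the slopes $k_\tau(E_i+)$, the ordinals $\zeta_i$, the integers
$n_{ij}$ and the values $a_i(n_{ij},p_{ij})$. The tuple $\bar p(\tau)$ lists
the $p_{ij}$. Parts (1) and (3) are clear.

These data determine every $E_i$, since unions are taken at limits. They
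determine $\dom\tau$, which is $\bigcup_iE_i$ if $\xi$ is a limit and $U$
otherwise. So they determine $k_\tau$, and hence $\tau$ by Lemma
\ref{slopes}(1).
\end{proof}

\bigskip
\section{Atlases}\label{s:atlases}

We now glue copies of $U$ along maximal transitions, and show that a largest
such gluing is again a $\mu$-order. No square principle is used in this
section.

\begin{definition}
An \emph{atlas} is a nonempty set $Z$, whose members are called \emph{charts},
with a maximal transition $\tau_{zy}$ for each pair $z,y\in Z$, such that for
all $z,y,w\in Z$:
\[
\tau_{zy}=\id_U\iff z=y,\qquad \tau_{yz}=\tau_{zy}^{-1},\qquad
\tau_{yw}\tau_{zy}\subseteq\tau_{zw}.
\]
\end{definition}

\begin{lemma}\label{bounded}
Every atlas has cardinality at most $2^{|P|^{\aleph_1}}$. Hence every atlas is
contained in a maximal atlas.
\end{lemma}

\begin{proof}
By Lemma \ref{parameters} there are at most $\nu=|P|^{\aleph_1}$ maximal
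transitions. Suppose $|Z|>2^\nu$. Well-order $Z$ and colour each pair by the
transition from its earlier to its later member. By the Erd\H{o}s--Rado
theorem there are distinct $z,y,w$ with $\tau_{zy}=\tau_{zw}=\tau_{yw}=\tau$.
Then $\tau^{-1}\tau=\tau_{wy}\tau_{zw}\subseteq\tau$. So $\tau$ is the
identity on its domain, and $\tau=\id_U$ by maximality. This contradicts
$z\neq y$.
\end{proof}

Fix a maximal atlas $Z$ for the rest of the section. The following lemma is
the source of amalgamation in our examples.

\begin{lemma}\label{saturation}
Let $A\subseteq Z$, and let $A\cup\{z\}$ be an atlas that extends $A$ by one
new chart. Then there is $z'\in Z$ with $\tau_{z'a}=\tau_{za}$ for all
$a\in A$.
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Call a family $\langle\rho_y\mid y\in Z\rangle$
of transitions \emph{coherent} if
\begin{equation}\label{coh1}
\tau_{yw}\rho_y\subseteq\rho_w\quad\text{for all }y,w\in Z.
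\end{equation}
For such a family, the transitions $\rho_w\rho_y^{-1}$ and $\tau_{yw}$ agree
wherever both are defined. Their domains are cuts, so one of them extends the
other. Since $\tau_{yw}$ is maximal,
\begin{equation}\label{coh2}
\rho_w\rho_y^{-1}\subseteq\tau_{yw}.
\end{equation}

Let $a,a'\in A$ with $\dom\tau_{za}\subseteq\dom\tau_{za'}$. Since
$\tau_{za}\tau_{za'}^{-1}\subseteq\tau_{a'a}$, we have
$\tau_{za}\subseteq\tau_{a'a}\tau_{za'}$. Hence
$\tau_{ay}\tau_{za}\subseteq\tau_{a'y}\tau_{za'}$ for all $y\in Z$. By Lemma
\ref{canonical}, the maps $\bigcup_{a\in A}\tau_{ay}\tau_{za}$ are therefore
transitions, and they form a coherent family. By Zorn's lemma and Lemma
\ref{canonical} again, this family extends to a coherent family
$\langle\rho_y\rangle$ that is maximal under coordinatewise inclusion. For
$a\in A$ we have $\rho_a\supseteq\tau_{za}$, and so $\rho_a=\tau_{za}$.

\begin{claim}
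Each $\rho_y$ is a maximal transition.
\end{claim}

\begin{proof}
Suppose that a transition $\rho$ properly extends $\rho_y$. If
$\dom\rho_w\subseteq\dom\rho_y$ for every $w$, then
$\rho_w\subseteq\tau_{yw}\rho_y$ by \eqref{coh2}. In that case
$\langle\tau_{yw}\rho\mid w\in Z\rangle$ is a strictly larger coherent family,
which is impossible.

So $\dom\rho_y\subsetneq\dom\rho_w$ for some $w$. By \eqref{coh2},
$\rho_y\rho_w^{-1}\subseteq\tau_{wy}$. If this inclusion were proper, some
$x\in\dom\rho_w\setminus\dom\rho_y$ would have $\rho_w(x)\in\dom\tau_{wy}$,
contrary to \eqref{coh1}. Hence $\tau_{wy}=\rho_y\rho_w^{-1}$. But then
$\rho\rho_w^{-1}$ properly extends $\tau_{wy}$, a contradiction.
\end{proof}

If no $\rho_y$ were $\id_U$, then by \eqref{coh1}, \eqref{coh2} and the claim,
we could add a new chart to $Z$ with the transitions $\rho_y$. So
$\rho_{z'}=\id_U$ for some $z'\in Z$. By \eqref{coh1} and maximality,
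$\tau_{z'a}=\rho_a=\tau_{za}$ for all $a\in A$.
\end{proof}

For $g\in G$, call a partial map $f$ from $Z$ to $Z$ a \emph{$g$-map} if
$\tau_{f(z)f(y)}=\tau_{zy}^g$ for all $z,y\in\dom f$. Such a map is injective,
and its inverse is a $g^{-1}$-map. Let $G'$ be the group of all permutations
of $Z$ that are $g$-maps for some $g\in G$.

\begin{proposition}\label{homogeneous}
Every $g$-map extends to a member of $G'$. The pair $(Z,G')$ satisfies
conditions (1) and (2) of Definition \ref{mu-order}.
\end{proposition}

\begin{proof}
Let $f$ be a $g$-map and let $z\in Z\setminus\dom f$. Add to $\ran f$ a new
chart whose transition to $f(a)$ is $\tau_{za}^g$. The result is an atlas, so
by Lemma \ref{saturation} we can extend $f$ to $z$. The same applies to
$f^{-1}$. Hence a maximal $g$-map is a permutation of $Z$.

It follows that the orbit of $(z_1,\dots,z_n)$ is determined by the shapes of
the $\tau_{z_iz_j}$ together with the $G$-orbit of the concatenation of the
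tuples $\bar p(\tau_{z_iz_j})$. By Lemma \ref{parameters} and Remark
\ref{long tuples}, there are at most $\mu$ possibilities. This proves (1).

For (2), suppose that every finite restriction of $f$ extends to a member of
$G'$. For $z,y\in\dom f$, the transitions $\tau_{zy}$ and $\tau_{f(z)f(y)}$
have the same shape. Let $f_0\subseteq P\times P$ be the set of pairs of
corresponding entries of $\bar p(\tau_{zy})$ and $\bar p(\tau_{f(z)f(y)})$, as
$z,y$ range over $\dom f$. A finite subset of $f_0$ involves only finitely
many charts, so it is contained in a member of $G$. Since $(P,G)$ is a
$\mu$-order, $f_0$ is contained in some $g\in G$. By Lemma \ref{parameters},
$f$ is a $g$-map, and so it extends to a member of $G'$.
\end{proof}

It remains to order $Z$ invariantly. Fix an ultrafilter $\mathcal F$ on
$\omega_1$ that contains all clubs. A \emph{filtration} of a cut $D$ of
cofinality $\omega_1$ is a continuous increasing sequence
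$\langle E_\delta\mid\delta<\omega_1\rangle$ of cuts properly contained in
$D$, with union $D$. Any two filtrations of $D$ agree on a club.

Consider an integer-valued function that is constant on each piece of a
well-ordered partition of its domain into convex sets. If it is not
identically zero, it has a first nonzero value. Call it \emph{positive} if
that value is positive. On a fixed domain, a sum of finitely many such
functions, each positive or zero and at least one positive, is positive.

\begin{definition}\label{order on Z}
Let $z\neq y$ be in $Z$, and write $\tau=\tau_{zy}:D\to D'$. We define $z<y$
according to the kind of $\tau$.
\begin{enumerate}
\item[(0)] $z<y$ if $k_\tau$ is positive.
\item[(1)] $z<y$ if $\lab(D)<\lab(D')$.
\item[(2)] $z<y$ if, for a filtration $\langle E_\delta\rangle$ of $D$,
\[
\{\delta<\omega_1\mid k_\tau-k_\tau(E_\delta+)\text{ is positive on }
D\setminus E_\delta\}\in\mathcal F.
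\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{linear}
The relation $<$ is a linear order on $Z$, and $G'$ preserves it.
\end{proposition}

\begin{proof}
In kind (0) the function $k_\tau$ is not identically zero, by Lemma
\ref{slopes}(1). In kind (2) none of the displayed functions is identically
zero, and the definition does not depend on the filtration. Passing to
$\tau^{-1}$ negates slopes, exchanges the two labels and carries filtrations
to filtrations. So exactly one of $z<y$ and $y<z$ holds. Conjugation by
$g\in G$ preserves kinds, slopes, filtrations and the order of labels, so $G'$
preserves $<$. It remains to exclude a cycle $z_0<z_1<z_2<z_0$.

Take three copies $W_0,W_1,W_2$ of $U$, and identify $x\in W_i$ with
$\tau_{z_iz_j}(x)\in W_j$. By the atlas axioms this is an equivalence
relation, and each $W_i\cap W_j$ is an initial segment of both $W_i$ and
$W_j$. Let $B=W_0\cap W_1\cap W_2$, and let $B_i$ be the cut of $U$ that
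represents $B$ in $W_i$. We regard the slope function of $\tau_{z_iz_j}$ as a
function $k_{ij}$ on $W_i\cap W_j$. By \eqref{chain rule},
\begin{equation}\label{cocycle}
k_{01}+k_{12}+k_{20}=0\quad\text{on }B.
\end{equation}
Call a pair $\{i,j\}$ \emph{tight} if $W_i\cap W_j=B$. Two initial segments of
$W_i$ are comparable, so each index belongs to a tight pair. Hence at least
two pairs are tight. We distinguish three cases.

\emph{Every tight pair is of kind (0).} Then $W_0=W_1=W_2=B$, and
$k_{01},k_{12},k_{20}$ are all positive. This contradicts \eqref{cocycle}.

\emph{Some tight pair is of kind (1).} Then each $B_i$ has cofinality $\omega$
and so has a label. If $\{i,j\}$ is not tight, then $\tau_{z_iz_j}$ gives a
crossing from $B_i$ to $B_j$, so their labels are equal. They are also equal
for a tight pair of kind (0). Every other pair is tight and of kind (1). Thus
\[
\lab(B_0)\leq\lab(B_1)\leq\lab(B_2)\leq\lab(B_0)
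\]
with at least one strict inequality, which is absurd.

\emph{Some tight pair is of kind (2).} Then $B$ has cofinality $\omega_1$, and
every tight pair is of kind (2). If $\{i,j\}$ is not tight, then only
countably many members of $S_{\tau_{z_iz_j}}$ are properly contained in $B_i$,
so $k_{ij}$ is eventually constant on $B$. Fix a filtration
$\langle E_\delta\rangle$ of $B$, and consider the functions
$k_{ij}-k_{ij}(E_\delta+)$ on $B\setminus E_\delta$, for
$(i,j)=(0,1),(1,2),(2,0)$. For $\mathcal F$-almost all $\delta$, they are
positive for the tight pairs and zero for the others. But by \eqref{cocycle}
their sum is zero.
\end{proof}

\begin{remark}
The last case is the reason for allowing countably infinite subdivisions. With
finite ones we would have to compare slope functions at the end of a cut of
cofinality $\omega$, where cofinal sequences have no canonical indexing. At
cofinality $\omega_1$ the indexing is canonical on a club. The price is the
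hypothesis $\mu^{\aleph_1}=\mu$.
\end{remark}

\bigskip
\section{A Long Increasing Sequence}\label{s:long}

In this section we complete the proof of Theorem \ref{step}. Let
$\langle p_i\mid i<\theta\rangle$ be strictly increasing in $P$. Put
$u_i=\one_{(0,p_i)}$ for $i<\theta$, and $u_\theta=\one_{(1,p_0)}$. Then
$u_i+u_j=u_j$ for $i<j\leq\theta$.

Call $d\in U$ \emph{small} if $\deg d<\deg u_0$. A finite sum of small
elements is small, and hence less than $u_0$. Every element becomes small
after applying a suitable power of $\sigma$.

Let $\langle C_\alpha\rangle$ witness $\square_\theta$, and put
$i(\alpha)=\otp(\acc(C_\alpha))\leq\theta$. If $\beta\in\acc(C_\alpha)$, then
$\acc(C_\beta)=\acc(C_\alpha)\cap\beta$, so $i(\beta)<i(\alpha)$.

\begin{lemma}\label{long line}
There are linear orders $L_\alpha$, elements $a_\alpha\in U$ and isomorphisms
$e_\alpha:L_\alpha\to[0,a_\alpha)$, for $\alpha<\theta^+$, such that:
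\begin{enumerate}
\item $L_0=\emptyset$, and $L_\beta$ is an initial segment of $L_\alpha$ for
$\beta<\alpha$;
\item $a_{\alpha+1}=a_\alpha+u_0$ and $e_\alpha\subseteq e_{\alpha+1}$;
\item if $\alpha$ is a limit, then $a_\alpha=u_{i(\alpha)}$, and
$e_\beta\subseteq e_\alpha$ for all $\beta\in\acc(C_\alpha)$;
\item $e_\alpha e_\beta^{-1}$ is a transition whenever $0<\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $\alpha$. To pass from $\alpha$ to $\alpha+1$, add
a copy of $[a_\alpha,a_\alpha+u_0)$ at the end of $L_\alpha$.

Let $\alpha$ be a limit, and put $L=\bigcup_{\beta<\alpha}L_\beta$. It
suffices to find an isomorphism $e$ from $L$ onto a cut contained in
$[0,u_{i(\alpha)})$ that satisfies the requirements on $e_\alpha$ in (3) and
(4). We then obtain $L_\alpha$ by adding a copy of
$[0,u_{i(\alpha)})\setminus\ran e$ at the end of $L$.

Suppose first that $\acc(C_\alpha)$ is unbounded in $\alpha$. By (3) and
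coherence, the maps $e_\beta$ for $\beta\in\acc(C_\alpha)$ form a chain, and
their ranges lie in $[0,u_{i(\alpha)})$. Let $e$ be their union. Given
$0<\gamma<\alpha$, choose $\beta\in\acc(C_\alpha)$ above $\gamma$. Then
$ee_\gamma^{-1}=e_\beta e_\gamma^{-1}$ is a transition.

Otherwise $\alpha$ has cofinality $\omega$. Let $\beta_0$ be the greatest
element of $\acc(C_\alpha)$, or $0$ if that set is empty. In both cases
$a_{\beta_0}+u_{i(\alpha)}=u_{i(\alpha)}$. Choose $\beta_0<\beta_1<\cdots$
cofinal in $\alpha$, and put $I_n=L_{\beta_{n+1}}\setminus L_{\beta_n}$. By
(2), $I_n$ has a least element, so $e_{\beta_{n+1}}$ maps it onto an interval
$[b_n,b_n+d_n)$. Choose $k_n$ so that $\sigma^{k_n}d_n$ is small, and define
\[
t_0=a_{\beta_0},\qquad t_{n+1}=t_n+\sigma^{k_n}d_n,\qquad
\phi_n(b_n+d)=t_n+\sigma^{k_n}d.
\]
Each $t_n$ is $a_{\beta_0}$ plus a small element, so $t_n<u_{i(\alpha)}$. Let
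$e$ be $e_{\beta_0}$ on $L_{\beta_0}$ and $\phi_ne_{\beta_{n+1}}$ on $I_n$.
Then $e$ maps $I_n$ onto $[t_n,t_{n+1})$, and so maps $L$ onto a cut contained
in $[0,u_{i(\alpha)})$. Requirement (3) holds because $e$ extends
$e_{\beta_0}$.

For $n\geq1$, the domain of $ee_{\beta_n}^{-1}$ is divided by finitely many
principal cuts into intervals. On each of them the map agrees with a
transition followed by an affine map. Hence $ee_{\beta_n}^{-1}$ is a
transition. For $0<\gamma<\alpha$, choose $n$ with $\gamma<\beta_n$. Then
$ee_\gamma^{-1}=(ee_{\beta_n}^{-1})(e_{\beta_n}e_\gamma^{-1})$ is a transition
too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Choose $0=v_0<v_1<\cdots$ cofinal in $U$. Map the intervals $[v_n,v_{n+1})$
affinely onto consecutive intervals of small length, starting at $0$. This
gives a transition $\psi$ with domain $U$ and range contained in $[0,u_0)$.

For $\alpha<\theta^+$, let $\chi_\alpha$ be the transition that is the
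identity on $[0,a_\alpha)$ and sends $a_\alpha+d$ to $a_\alpha+\psi(d)$. Then
$r_\alpha=e_{\alpha+1}^{-1}\chi_\alpha$ maps $U$ isomorphically onto an
initial segment of $L_{\alpha+1}$ that properly contains $L_\alpha$. So for
$\alpha<\beta$, the map
\[
r_\beta^{-1}r_\alpha=\chi_\beta^{-1}(e_{\beta+1}e_{\alpha+1}^{-1})\chi_\alpha
\]
is a transition whose domain is $U$ and whose range is a proper cut. In
particular it is maximal. Therefore the maps
$\tau_{z_\alpha z_\beta}=r_\beta^{-1}r_\alpha$ define an atlas
$\{z_\alpha\mid\alpha<\theta^+\}$.

By Lemma \ref{bounded}, this atlas extends to a maximal atlas $Z$ with
$|Z|\leq2^{|P|^{\aleph_1}}$. By Propositions \ref{homogeneous} and
\ref{linear}, $(Z,G')$ is a $\mu$-order. For $\alpha<\beta$ the transition
$\tau_{z_\alpha z_\beta}$ is of kind (1), and its domain has the least label
$\mathsf{end}$. Hence $z_\alpha<z_\beta$, and $(Z,G')$ reaches $\theta^+$.
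\end{proof}

\bigskip
\section{The Stability Spectrum}\label{s:spectrum}

We now turn $\mu$-orders into abstract elementary classes. Fix an infinite
cardinal $\kappa$, put $\mu=2^\kappa$, and let $(P,G)$ be a $\mu$-order that
reaches an infinite cardinal $\theta$.

For each $n\geq1$, assign distinct subsets of $\kappa$ to the orbits of $G$ on
$P^n$. For $\xi<\kappa$, let $R_{n,\xi}$ hold of an $n$-tuple when $\xi$
belongs to the set assigned to its orbit. Let
$\PP=(P,<,R_{n,\xi})_{n,\xi}$. The language has cardinality $\kappa$. By
Definition \ref{mu-order}(2), every isomorphism between substructures of $\PP$
extends to an automorphism of $\PP$.

\begin{proposition}\label{K0}
The class $\K^0$ of structures that embed into $\PP$ is a universal class with
amalgamation and joint embedding, and $\LS(\K^0)=\kappa$. The model $\PP$ has
no proper extension in $\K^0$.
\end{proposition}

\begin{proof}
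Let $M\subseteq N$ be in $\K^0$, and let $f$ embed $M$ into $\PP$. Take any
embedding of $N$ into $\PP$. After composing with an automorphism, we may
assume that it extends $f$. This gives amalgamation, and by transfinite
induction it gives closure under unions of chains. Taking $M=\PP$ and $f=\id$
gives the last statement. The rest is clear.
\end{proof}

To obtain a class with a monster model, we use $P$ as the set of values of an
ultrametric.

\begin{definition}
A member $M$ of $\K^1$ is the disjoint union of a structure $P^M\in\K^0$ and a
set $X^M$, each named by a predicate and possibly empty. It carries a
symmetric function $d$ from pairs of distinct points of $X^M$ to $P^M$ such
that
\[
d(x,z)\geq\min\{d(x,y),d(y,z)\}.
\]
In inequalities we read $d(x,x)$ as $\infty$. Formally, $d$ is made total by
returning its first argument in all remaining cases.
\end{definition}

Given $w\in X^M$ and $q\in P^M$, we can \emph{add a point at level $q$ near
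$w$}: a new point $x$ with $d(x,b)=\min\{q,d(w,b)\}$ for all $b\in X^M$. The
result is again in $\K^1$.

\begin{proposition}\label{K1}
The class $\K^1$ is a universal class with a monster model, and
$\LS(\K^1)=\kappa$. In particular it is $\kappa$-tame.
\end{proposition}

\begin{proof}
Universality follows from Proposition \ref{K0}. There are no maximal models,
since we can enlarge $P^M$ to $\PP$ and then add points.

We prove amalgamation over arbitrary substructures, including the empty one.
By Proposition \ref{K0} we may assume that all three structures have first
part $\PP$. Adding points one at a time, it suffices to amalgamate two spaces
$X\cup\{x\}$ and $Y$ over a common subspace $X$. If some $y\in Y$ has
$d(y,a)=d(x,a)$ for all $a\in X$, send $x$ to $y$. Otherwise put
\[
d(x,y)=\max_{a\in X}\min\{d(x,a),d(a,y)\}\quad\text{for }y\in Y.
\]
By the ultrametric inequality in the two spaces, the maximum is attained at
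any $a$ with $d(x,a)\neq d(a,y)$, and there is such an $a$. The formula
returns the given value when $y\in X$. It directly yields
$d(x,y')\geq\min\{d(x,y),d(y,y')\}$. Finally, if $a$ and $a'$ attain the
maxima for $y$ and $y'$, then
\[
d(y,y')\geq\min\{d(y,a),d(a,x),d(x,a'),d(a',y')\}=\min\{d(x,y),d(x,y')\}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{spectrum}
Let $\lambda\geq\kappa$.
\begin{enumerate}
\item If $\lambda^{|P|}=\lambda$, then $\K^1$ is Galois-stable in $\lambda$.
\item If $\lambda^\theta>\lambda$, then $\K^1$ is not Galois-stable in
$\lambda$.
\item If $\K^1$ is Galois-stable in $\lambda$, then
$\kappa_\lambda(\K^1)>\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M\in\K^1_\lambda$. By amalgamation we may enlarge $M$ so that
$P^M=\PP$. An extension of $M$ then adds only points to $X^M$, and the type of
a new point $x$ is determined by the function $a\mapsto d(x,a)$ on $X^M$. For
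each value $p$ of this function choose $a_p$ with $d(x,a_p)=p$. Then
\[
d(x,b)=\max_p\min\{p,d(a_p,b)\}\quad\text{for all }b\in X^M,
\]
the maximum being attained at $p=d(x,b)$. So there are at most
$\lambda^{|P|}=\lambda$ types over $M$.

(2) Let $\nu$ be the least cardinal with $\lambda^\nu>\lambda$. Then $\nu$ is
infinite, $\nu\leq\min\{\theta,\lambda\}$ and $\lambda^{<\nu}=\lambda$. Choose
an increasing sequence $\langle p_i\mid i<\nu\rangle$ in $P$. Let $N$ have
$P^N=\{p_i\mid i<\nu\}$ and $X^N={}^\nu\lambda$, with $d(\eta,\eta')=p_i$ when
$i$ is the first point at which $\eta$ and $\eta'$ differ. Let $M\subseteq N$
consist of $P^N$ and the eventually zero sequences, so that $\|M\|=\lambda$.
If $\eta$ and $\eta'$ first differ at $i$, let $b$ be $\eta\restriction(i+1)$
followed by zeros. Then $d(\eta',b)=p_i\neq d(\eta,b)$. So $N$ realizes
$\lambda^\nu$ types over $M$.

(3) By (2), $\lambda>\theta$. Let $\nu\leq\theta$ be regular. Choose
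$p_i,q_i\in P$ for $i<\nu$ with $p_j<q_i<p_i$ whenever $j<i$. We build a
continuous increasing chain $\langle M_i\mid i\leq\nu\rangle$ in
$\K^1_\lambda$, with all these values in $M_0$, and points
$x_i,y_i\in M_{i+1}$ such that $d(x_i,x_j)=p_j$ for $j<i$.

At stage $i$, amalgamation gives an extension of $M_i$ of cardinality
$\lambda$ containing a point $w$ with $d(w,x_j)=p_j$ for all $j<i$. Add $x_i$
and then $y_i$ at level $q_i$ near $w$. Then $d(x_i,x_j)=p_j$ for $j<i$, we
have $d(x_i,y_i)=q_i$, and $d(x_i,b)=d(y_i,b)$ for all $b\in X^{M_i}$. Let
$M_{i+1}$ be a limit model over the resulting structure. It exists by
stability in $\lambda$ (see \cite[Section 2]{GrVa}), and it is also a limit
model over $M_i$.

In an extension of $M_\nu$, take $x$ with $d(x,x_i)=p_i$ for all $i<\nu$.
Since $p_i>q_i$, we have $d(x,y_i)=q_i$. The substructures generated by
$M_i\cup\{x_i\}$ and by $M_i\cup\{y_i\}$ are isomorphic over $M_i$, by the map
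that sends $x_i$ to $y_i$ and fixes everything else. As $p_i\neq q_i$ and both
lie in $M_i$, this map shows that the type of $x$ over $M_\nu$
$\lambda$-splits over $M_i$. This holds for every $i<\nu$, so
$\kappa_\lambda(\K^1)\neq\nu$.
\end{proof}

Finally, add a unary predicate $W$ to the language of $\PP$. Let $\K^2$
consist of the nonempty members of $\K^0$, with $W$ empty, together with the
nonempty structures in which $W$ is everything and all other relations are
empty. This is a universal class with amalgamation, since no embedding goes
between its two parts. It is categorical in $\lambda\geq\kappa$ exactly when
$\lambda>|P|$.

\begin{theorem}\label{general}
Let $\kappa$ be an infinite cardinal and let $\mu=2^\kappa$. Suppose that
$\kappa$ is uncountable or $2^{\aleph_0}=2^{\aleph_1}$. Let
$\theta=\mu^{+\alpha}$ with $\alpha<\mu^+$, and assume $\square_\nu$ for
$\mu\leq\nu<\theta$. Then there are a cardinal $\chi\geq\theta$ and
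$\kappa$-tame universal classes $\K^0,\K^1,\K^2$, all with amalgamation and
L\"owenheim--Skolem number $\kappa$, such that:
\begin{enumerate}
\item $\K^0$ has joint embedding, and its largest model has cardinality
$\chi$;
\item $\K^1$ has a monster model, is Galois-stable in $\lambda$ when
$\lambda^\chi=\lambda$, and is not Galois-stable in $\lambda$ when
$\lambda^\theta>\lambda$; moreover $\kappa_\lambda(\K^1)>\theta$ for every
stability cardinal $\lambda$;
\item $\K^2$ is categorical in $\lambda\geq\kappa$ if and only if
$\lambda>\chi$.
\end{enumerate}
If $\alpha$ is a limit ordinal and $2^\nu=\nu^+$ for $\mu\leq\nu<\theta$, we
may take $\chi=\theta$.
\end{theorem}

\begin{proof}
The hypothesis on $\kappa$ gives $\mu^{\aleph_1}=\mu$. Take $(P,G)$ from
Corollary \ref{iterate}, put $\chi=|P|$, and apply the results of this
section.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main stability} and \ref{main hanf}]
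In $L$ we have GCH and all square principles. So
$H(\kappa)=\mu^{+\mu^+}$, and every limit cardinal $\theta$ with
$\mu<\theta<H(\kappa)$ is $\mu^{+\alpha}$ for a limit ordinal $\alpha<\mu^+$.
Apply Theorem \ref{general} with $\chi=\theta$.
\end{proof}

\begin{remark}\label{cohen}
Add $\aleph_2$ Cohen reals to $L$. Cardinals are preserved, so all square
principles still hold. In the extension
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and $2^\nu=\nu^+$ for
$\nu\geq\aleph_2$. The same proof then gives Theorems \ref{main stability} and
\ref{main hanf} for every infinite $\kappa$, including $\aleph_0$.
\end{remark}

\begin{corollary}\label{sharp}
Suppose that $V=L$ and $\kappa$ is uncountable, or that $V$ is the model of
Remark \ref{cohen} and $\kappa$ is infinite. Let $\K$ range over the
$\kappa$-tame AECs with amalgamation and $\LS(\K)=\kappa$. Then each of the
following is cofinal in $H(\kappa)$:
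\begin{enumerate}
\item the cardinality of the largest model, for $\K$ with joint embedding and
without arbitrarily large models;
\item the first stability cardinal, for stable $\K$ with a monster model;
\item $\kappa_\lambda(\K)$, for $\K$ with a monster model and stability
cardinals $\lambda\geq H(\kappa)$.
\end{enumerate}
Moreover, for each $\theta<H(\kappa)$ some such $\K$ is categorical in all
sufficiently large cardinals, but in no $\lambda$ with
$\kappa\leq\lambda\leq\theta$.
\end{corollary}

\begin{proof}
The values in (1)--(3) are below $H(\kappa)$ by Fact \ref{upper}. The limit
cardinals are cofinal in $H(\kappa)$, so Theorem \ref{general} gives the rest.
\end{proof}

By \cite{Va2}, a $\kappa$-tame class with amalgamation and
$\LS(\K)=\kappa$ that is categorical in a successor above $H(\kappa)$ is
categorical in all cardinals from $H(\kappa)$ on. The last sentence of the
corollary shows that this threshold is optimal. Note that $\K^2$ does not have
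joint embedding.

\begin{remark}
The class $\K^1$ has amalgamation over all substructures. So in its monster
model every isomorphism between small substructures extends to an
automorphism, and the type of a tuple over a set is determined by its finite
restrictions. Its diagram is therefore a finite diagram of the kind studied in
\cite{Sh3}, in a language of cardinality $\kappa$, with the same stability
spectrum as $\K^1$. Under the hypotheses of Corollary \ref{sharp}, Shelah's
bounds for finite diagrams are thus attained cofinally as well.
\end{remark}

Squares were used only in Lemma \ref{long line}. We do not know whether they
can be avoided. Also, each step of our construction gains one successor
cardinal, whereas each step of Morley's method loses one exponential.

\begin{question}
Is it consistent that, for some $\kappa$, the Hanf number of AECs with
amalgamation and L\"owenheim--Skolem number $\kappa$ is less than $H(\kappa)$?
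Is there an $\aleph_0$-tame version of Theorem \ref{main stability} with
$\LS(\K)=\aleph_0$ under the continuum hypothesis?
\end{question}

\end{document}
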